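\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathsf P}

\begin{document}

\title[Null controllability at the minimal time]{Null controllability of Grushin and Heisenberg equations at the minimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Grushin equation
$$ f_t-\Delta_x f-|x|^2\Delta_y f=0 $$
in a cylinder $\Omega\times Y$, where $0\in\Omega\subset\R^d$, with a Dirichlet control on $\partial\Omega\times Y$. Its minimal time of null controllability is $T_*=\operatorname{dist}(0,\partial\Omega)^2/(2d)$. For every smooth bounded $\Omega$, we decide whether this time is attained. Null controllability in time $T_*$
\begin{itemize}
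\item holds for $d=1$ if and only if $\Omega$ is symmetric,
\item holds for $d=2$ if and only if the cone over the boundary points nearest to $0$ satisfies a spectral gap condition (it holds for the centered disc, and for no other ellipse),
\item never holds for $d\ge3$.
\end{itemize}
For a class of domains containing the centered balls, we describe the null controllable data exactly, for every $T>0$. We also settle the endpoint in the two problems with one-sided control whose minimal times were found by Beauchard, Dard\'e and Ervedoza \cite{BDE}: it is attained for the Heisenberg equation, and never for the generalized Grushin equation. The proofs rely on extremal problems for polynomials and for sums of exponentials.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The context and the problem}\hfill

The heat equation can be driven to rest in any positive time. Beauchard, Cannarsa and Guglielmi \cite{BCG} discovered that a degenerate parabolic equation may need a positive minimal time, as a wave equation does. Three basic examples are the following.
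\begin{itemize}
\item The Grushin equation, where $\Omega\subset\R^d$ and $Y\subset\R^{d'}$ are smooth bounded domains and $0\in\Omega$:
\begin{equation}\label{G}
\begin{cases}
f_t-\Delta_xf-|x|^2\Delta_yf=0 &\text{in }(0,T)\times\Omega\times Y,\\
f|_{\partial\Omega\times Y}=h,\quad f|_{\Omega\times\partial Y}=0,& f(0)=f_0.
\end{cases}
\end{equation}
\item The generalized Grushin equation, where $I=(-L_-,L_+)$, $L_\pm>0$, $q\in C^3(\overline I)$, $q(0)=0$ and $\min q'>0$:
\begin{equation}\label{Gq}
\begin{cases}
f_t-f_{xx}-q(x)^2f_{yy}=0 &\text{in }(0,T)\times I\times(0,\pi),\\
f|_{x=L_+}=h,\quad f=0\text{ on the other sides},& f(0)=f_0.
\end{cases}
\end{equation}
\item The Heisenberg equation \cite{BC}, where $\mathbb T=\R/2\pi\mathbb Z$:
\begin{equation}\label{He}
\begin{cases}
f_t-f_{xx}-(\partial_{y_1}+x\partial_{y_2})^2f=0 &\text{in }(0,T)\times I\times\mathbb T^2,\\
f|_{x=L_+}=h,\quad f|_{x=-L_-}=0,& f(0)=f_0.
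\end{cases}
\end{equation}
\end{itemize}
A datum $f_0\in L^2$ is \emph{null controllable in time $T$} if $f(T)=0$ for some control $h\in L^2$. The system is null controllable in time $T$ if all data are, and the \emph{minimal time} is the infimum of such $T$. Beauchard, Dard\'e and Ervedoza \cite{BDE} proved that the minimal time is
\begin{itemize}
\item at most $\sup_\Omega|x|^2/(2d)$ for \eqref{G}, with equality for balls centered at $0$,
\item $\frac1{q'(0)}\int_0^{L_+}q$ for \eqref{Gq},
\item $(L_-+L_+)^2/2$ for \eqref{He}.
\end{itemize}
These results leave open what happens at the minimal time itself.

For \emph{interior} controls on vertical strips, minimal times were computed in \cite{BMM,ABM}, and recently in higher dimension in \cite{DT,HWY,V}. There the endpoint has been decided in several cases, always negatively:
\begin{itemize}
\item by Beauchard, Miller and Morancey \cite{BMM} for $d=1$,
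\item by Dard\'e and Trabut \cite{DT} for $d=2,3$ (see the account in \cite{HWY}),
\item by Huang, Wang and Yu \cite{HWY} in the whole space, for every $d$.
\end{itemize}
Below the minimal time, \cite{BMM} gives sufficient conditions, of analytic type in $y$, for a datum to be null controllable. To our knowledge, the endpoint had not been decided for any of \eqref{G}--\eqref{He}, and no exact description of the null controllable data was available.

In this paper we answer these questions:
\begin{itemize}
\item for \eqref{G} in an arbitrary smooth domain, the minimal time is attained if and only if $d\le2$ and a spectral gap condition holds (Theorem \ref{T1});
\item for a class of domains containing the centered balls, we characterize the data which are null controllable in any given time (Theorem \ref{T2});
\item for \eqref{Gq}, the minimal time is never attained (Theorem \ref{T3});
\item for \eqref{He}, it is always attained (Theorem \ref{T4}).
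\end{itemize}
For instance, the Grushin equation in $(-L,L)\times(0,\pi)$ has minimal time $L^2/2$ whether one acts on one vertical side or on both. This time is attained with two controls, but not with one.

As in \cite{BCG}, we expand in $y$ and study the observability constant of $\partial_t-\Delta+\mu^2|x|^2$ as $\mu\to\infty$. The endpoint raises the following difficulties.
\begin{itemize}
\item \emph{Exact powers of $\mu$ are needed.} At the minimal time the exponential factors cancel, so a loss $e^{\varepsilon\mu}$ is not acceptable. We compare the Dirichlet solution with a solution in $\R^d$. In the variable $z=e^{-2\mu t}$, the latter is almost a polynomial of degree $O(\mu)$, whose first coefficients have to be estimated. As for Christoffel functions (see \cite{Lub}), this leads to entire functions of exponential type.
\item \emph{Eigenfunctions give no obstruction.} In a ball, the first eigenfunction only gives a lower bound of order $\mu^{-(d+2)/4}$ at the minimal time. For $d\ge2$ the true order is $\mu^{(d-2)/4}$. We reach it by superposing Gaussians with complex centers, whose boundary fluxes cancel during a time of order $\mu^{-1}\log\mu$.
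\end{itemize}
Polynomials, in a different variable, were used for the Grushin equation in \cite{DK}. The splitting into finitely many Hermite levels and a rapidly dissipated remainder also appears in \cite{HWY}. For \eqref{Gq} and \eqref{He} we use the moment method of Fattorini and Russell \cite{FR}.

\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{S2} contains the functional setting.
\item Section \ref{S3} contains the main results and the two estimates behind them.
\item Sections \ref{S4}, \ref{S5} and \ref{S6} prove Propositions \ref{Pgap}, \ref{Pup} and \ref{Plow}.
\item Section \ref{S7} proves Theorem \ref{T1}, except for one case, and Theorem \ref{T2}.
\item Section \ref{S8} proves Theorems \ref{T3} and \ref{T4}, and the remaining case.
\end{itemize}

\section{Functional setting and duality}\label{S2}

\subsection{Notation and trace inequalities}\hfill

Set $\rho:=\operatorname{dist}(0,\partial\Omega)$. We denote by $\sigma$ the $(d-1)$-dimensional Hausdorff measure (the counting measure if $d=1$), by $\nu$ the outer normal, and by $\|\cdot\|$ the $L^2$ norm in $x$. Functions on $\Omega$ are extended by zero. The Fourier transform is $\hat g(\xi)=\int e^{ix\cdot\xi}g(x)\,dx$. The constants $C,c>0$ never depend on $\mu$.

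For $\mu>0$, let $A_\mu$ be the operator $-\Delta+\mu^2|x|^2$ with domain $H^2\cap H^1_0(\Omega)$, and let $H_\mu$ be the same operator in $L^2(\R^d)$. Both have the quadratic form
$$Q(v):=\|\nabla v\|^2+\mu^2\|xv\|^2 .$$

\begin{Lemma}\label{Ltrace}
For $\mu\ge1$,
\begin{align}
\|v\|^2_{L^2(\partial\Omega)}&\le C\mu^{-1}Q(v),&&v\in D(H_\mu^{1/2}),\label{tr1}\\
\|\partial_\nu v\|^2_{L^2(\partial\Omega)}&\le C\big(\|A_\mu v\|\,Q(v)^{1/2}+Q(v)\big),&&v\in D(A_\mu).\label{tr2}
\end{align}
\end{Lemma}

\begin{proof}
Let $Z$ be a smooth compactly supported vector field, equal to $\nu$ on $\partial\Omega$ and vanishing near $0$. For \eqref{tr1}, integrate $\operatorname{div}(|v|^2Z)$ over $\Omega^c$ and use $\|v\|_{L^2(\Omega^c)}\le(\mu\rho)^{-1}Q(v)^{1/2}$. For \eqref{tr2}, Rellich's identity gives
$$2\operatorname{Re}\int_\Omega A_\mu v\;Z\cdot\nabla\bar v=-\int_{\partial\Omega}|\partial_\nu v|^2-\mu^2\int_\Omega\operatorname{div}(|x|^2Z)|v|^2+O(\|\nabla v\|^2),$$
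and $|\operatorname{div}(|x|^2Z)|\le C|x|^2$.
\end{proof}

\subsection{Reduction to Fourier modes}\hfill

By a \emph{Dirichlet solution} we mean $u(t)=e^{-tA_\mu}u_0$ with $u_0\in H^1_0(\Omega)$. We set
$$O_T(u):=\|\partial_\nu u\|_{L^2((0,T)\times\partial\Omega)} .$$
By \eqref{tr2}, whose proof works for every $\mu>0$, we have $O_\infty(u)^2\le CQ(u_0)$.

Let $(\psi_n)$ be an orthonormal basis of Dirichlet eigenfunctions of $-\Delta_y$ in $Y$, with eigenvalues $\mu_n^2$, where $0<\mu_n\to\infty$. Write $f_0=\sum f_{0,n}\psi_n$ and $h=\sum h_n\psi_n$. The solution of \eqref{G} by transposition is $f=\sum f_n\psi_n$, where
\begin{equation}\label{transp}
\langle f_n(T),u_0\rangle=\langle f_{0,n},u(T)\rangle-\int_0^T\!\!\int_{\partial\Omega}h_n(T-t)\,\overline{\partial_\nu u(t)}\,d\sigma\,dt
\end{equation}
for all Dirichlet solutions with $\mu=\mu_n$. For $g\in L^2(\Omega)$, define
$$\mathcal C_\mu(T,g):=\sup_{O_T(u)\le1}|\langle g,u(T)\rangle|,\qquad K_\mu(T):=\sup_{O_T(u)\le1}\|u(T)\| .$$
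These numbers are finite, by the boundary observability of the heat equation with a bounded potential \cite{FI}. By \eqref{transp} and the Riesz theorem, $\mathcal C_{\mu_n}(T,f_{0,n})$ is the least norm of a control $h_n$ such that $f_n(T)=0$. Summing over $n$ gives the following standard criterion.

\begin{Proposition}\label{Pdual}
A datum $f_0$ is null controllable in time $T$ if and only if $\sum_n\mathcal C_{\mu_n}(T,f_{0,n})^2<\infty$. System \eqref{G} is null controllable in time $T$ if and only if $\sup_nK_{\mu_n}(T)<\infty$.
\end{Proposition}

The same criterion applies to \eqref{Gq} and \eqref{He}, with the observation $u_x(\cdot,L_+)$. The operators are then $-\partial_x^2+n^2q^2$ for $n\ge1$, and $-\partial_x^2+(nx+p)^2$ for $(n,p)\in\mathbb Z^2$.

\section{Main results}\label{S3}

\subsection{Preliminary result: the contact cone}\hfill

We introduce the contact set and its cone,
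$$E:=\{x\in\partial\Omega:\ |x|=\rho\},\qquad\Gamma:=\{sx:\ s\ge0,\ x\in E\},$$
and two conditions:
\begin{itemize}
\item[(G)] there is $g\in L^2(\R^d)$, vanishing a.e.\ outside $\Gamma$, such that $\hat g=1$ a.e.\ in a neighborhood of $0$;
\item[(S)] $\sigma(E\cap(-E))>0$.
\end{itemize}
Condition (G) says that $\delta_0-g$ has a spectral gap. See \cite{Sh} for the classical relation between spectral gaps and conic supports.

\begin{Proposition}\label{Pgap}
Condition {\rm(S)} implies {\rm(G)}. Condition {\rm(G)} implies that $\sigma(E)>0$ and $E\cap(-E)\ne\emptyset$.
\end{Proposition}

\subsection{Estimates for large $\mu$}\hfill

For $k\ge0$, let $\Pi_k=\Pi_{\mu,k}$ be the spectral projection of $A_\mu$ for the interval $[\mu(2k+d),\mu(2k+d+2))$. Since $A_\mu\ge d\mu$, we have $\sum_k\Pi_k=\mathrm{Id}$. Set
$$b_k=b_k(\mu):=\mu^{(2k+d-2)/4}e^{\mu\rho^2/2}.$$

\begin{Proposition}\label{Pup}
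Fix $T,\varepsilon>0$ and $k\ge0$. For $\mu$ large, all Dirichlet solutions satisfy

a) $\|u(T)\|\le C\big(1+e^{\mu(\rho^2/2-dT+\varepsilon)}\big)O_T(u)$,

b) $\|u(T)\|\le C\big(1+b_0e^{-d\mu T}\big)O_T(u)$, if {\rm(G)} holds,

c) $\|\Pi_ku_0\|\le Cb_k\,O_T(u)$, if {\rm(S)} holds.
\end{Proposition}

If $F$ is smooth near $0\in\R^d$, we write $F_k$ for its homogeneous Taylor term of degree $k$. For a homogeneous polynomial $P$ we set $|P|_*:=\max_{|\theta|=1}|P(\theta)|$. Let
$$\mathcal S:=\{\hat\varphi:\ \varphi\in C_c^\infty(B(0,\rho/10))\}.$$

\begin{Proposition}\label{Plow}
For $\mu$ large, there is a linear map $F\mapsto u^F$ from $\mathcal S$ to Dirichlet solutions such that, for each $k\ge0$ and as $\mu\to\infty$,
\begin{equation}\label{low}
O_\infty(u^F)^2\le C\int_\Gamma|F|^2+o(1),\qquad b_k^{-1}\|\Pi_ku^F(0)\|\ge c_k|F_k|_*-o(1).
\end{equation}
Here $C,c_k>0$ do not depend on $F$. The last $o(1)$ is uniform on bounded subsets of any finite-dimensional subspace of $\mathcal S$.
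\end{Proposition}

\subsection{Main controllability results}

\subsubsection{The Grushin equation when $T=T_*$}

\begin{Theorem}\label{T1}
Let $T_*:=\rho^2/(2d)$. System \eqref{G} is null controllable if $T>T_*$, and is not if $T<T_*$. It is null controllable in time $T=T_*$ if and only if $d\le2$ and {\rm(G)} holds.
\end{Theorem}

Proposition \ref{Pgap} makes this explicit in the following cases.
\begin{itemize}
\item If $d=1$, then $T_*$ is attained if and only if $\Omega=(-\rho,\rho)$.
\item If $d=2$ and $\Omega=-\Omega$, it is attained if and only if $E$ has positive length.
\item If $d=2$ and $\partial\Omega$ is a connected analytic curve, it is attained if and only if $\Omega$ is a disc centered at $0$.
\end{itemize}
When $\sigma(E)>0$ and $E\cap(-E)$ is a nonempty null set, (G) remains the exact criterion, but we have no purely geometric form of it.

\subsubsection{The null controllable data when $T\le T_*$}

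\begin{Theorem}\label{T2}
Assume {\rm(S)}, as is the case for $\Omega=B(0,\rho)$, and set $T_k:=\frac{\rho^2}{2(2k+d)}$. A datum $f_0\in L^2(\Omega\times Y)$ is null controllable in time $T>0$ if and only if
\begin{equation}\label{data}
\sum_{k\ge0:\ T_k\ge T}\ \sum_n\mu_n^{k+\frac d2-1}\,e^{2(2k+d)(T_k-T)\mu_n}\,\|\Pi_{\mu_n,k}f_{0,n}\|^2<\infty .
\end{equation}
\end{Theorem}

Thus a new constraint appears at each of the times $T_*=T_0>T_1>\cdots$. For $T=T_*$ and $d\ge3$, the ground state component of $f_0$ must have exactly $(d-2)/4$ derivatives in $y$, and nothing else is required.

\subsubsection{Control from one side}

\begin{Theorem}\label{T3}
System \eqref{Gq} is not null controllable in time $T=\frac1{q'(0)}\int_0^{L_+}q$.
\end{Theorem}

\begin{Theorem}\label{T4}
System \eqref{He} is null controllable in time $T=(L_-+L_+)^2/2$.
\end{Theorem}

\section{The contact cone: proof of Proposition \ref{Pgap}}\label{S4}

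\subsection{Dual form of the two conditions}\hfill

Let $PW:=\{\hat\varphi:\ \varphi\in L^2(B(0,1))\}$, and consider the property
\begin{equation}\tag{$P_k$}
\exists\,C>0,\quad\forall\,F\in PW,\qquad\sum_{j\le k}|F_j|_*^2\le C\int_\Gamma|F|^2 .
\end{equation}

\begin{Lemma}\label{LPW}
Condition {\rm(G)} is equivalent to $(P_0)$. Condition {\rm(S)} implies $(P_k)$ for all $k$.
\end{Lemma}

\begin{proof}
By the Riesz theorem, $(P_0)$ holds if and only if there is $g\in L^2(\Gamma)$ with $F(0)=\int Fg$ for all $F\in PW$. For $F=\hat\varphi$ this reads $\int\varphi=\int\varphi\hat g$, that is, $\hat g=1$ a.e.\ in $B(0,1)$. Since $\Gamma$ is invariant under dilations, this is (G).

Now assume (S). Let $F\in PW$, $|\theta|=1$ and $G(r):=F(r\theta)$. We claim that
\begin{equation}\label{line}
|F_j(\theta)|^2\le C_j\int_\R|G(r)|^2|r|^{d-1}dr .
\end{equation}
The function $G$ is entire, of exponential type at most $1$. If the integral is finite, $G$ belongs to the one-dimensional Paley--Wiener space. On this space, restriction to $[-1,1]$ is a compact operator. Its norm is therefore attained, and it is less than $1$ by analyticity. Hence
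$$|G^{(j)}(0)|\le C\|G\|_{L^2(\R)}\le C\|G\|_{L^2(|r|>1)},$$
which gives \eqref{line}. Integrating over $\Sigma:=\rho^{-1}(E\cap(-E))$, we obtain $\int_\Sigma|F_j|^2d\sigma\le C\int_\Gamma|F|^2$. Since $\sigma(\Sigma)>0$, the left-hand side is the square of a norm on the homogeneous polynomials of degree $j$.
\end{proof}

\subsection{Proof of Proposition \ref{Pgap}}\hfill

Lemma \ref{LPW} shows that (S) implies (G). Assume (G). Then $g\neq0$, so $\sigma(E)>0$. For the last assertion we use two facts about the analytic wave front set of a tempered distribution $U$ \cite[Lemma 8.4.17 and Theorem 8.5.6]{Ho}:
\begin{itemize}
\item the directions in $WF_A(U)$ belong to the limit cone at infinity of the spectrum of $U$;
\item if $\xi^0\ne0$ is a point of $\operatorname{supp}U$ of minimal norm, then both $(\xi^0,\xi^0)$ and $(\xi^0,-\xi^0)$ belong to $WF_A(U)$.
\end{itemize}
Take $U=1-\hat g$. It vanishes near $0$, it is nonzero since $\hat g\in L^2$, and its spectrum lies in the closed cone $\Gamma$. Hence $\pm\xi^0\in\Gamma$, and $E\cap(-E)\ne\emptyset$. \qed

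\section{Upper bounds: proof of Proposition \ref{Pup}}\label{S5}

\subsection{The Hermite levels}\hfill

Let $\PP_k$ be the projection onto the eigenspace of $H_\mu$ with eigenvalue $\mu(2k+d)$. Part c) below is the usual harmonic approximation (see \cite{HS}).

\begin{Lemma}\label{LH}
Let $h\in\operatorname{ran}\PP_k$.

a) The function $e^{\mu|x|^2/2}h$ is a polynomial of degree at most $k$, with the parity of $k$. Moreover $\|h\|_\infty\le\mu^{d/4}(k+1)^{d/2}\|h\|$.

b) Fix $k$ and a ball $D\subset B(0,R)$. For $\mu$ large,
\begin{equation}\label{sphere}
\max_{|x|=\rho}|h|\asymp\mu^{k+\frac{d-1}2}\,b_k^{-1}\|h\|,\qquad\|h\|_{L^2(D)}\ge ce^{-\mu R^2/2}\|h\| .
\end{equation}

c) Fix $k$. For $\mu$ large, $\Pi_k$ and $\PP_k$ have the same rank, and
\begin{equation}\label{cluster}
\|\Pi_k-\PP_k\|+\|(A_\mu-\mu(2k+d))\Pi_k\|\le e^{-\mu\rho^2/10}.
\end{equation}
\end{Lemma}

\begin{proof}
The eigenspace has an orthonormal basis of at most $(k+1)^d$ rescaled products of Hermite functions. The normalized Hermite functions are bounded by $1$. This gives a). Keeping the leading terms of the Hermite polynomials, we have
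$$\mu^{-\frac d4-\frac k2}e^{\mu|x|^2/2}h(x)=h^\sharp(x)+O(\|h\|/\mu)$$
on bounded sets. Here $h\mapsto h^\sharp$ is a bijection onto the homogeneous polynomials of degree $k$, with $|h^\sharp|_*\asymp\|h\|$. This gives b).

Let $\zeta\in C_c^\infty(B(0,\rho))$ equal $1$ on $B(0,\rho/2)$. For a unit vector $h\in\operatorname{ran}\PP_j$ with $j\le k$, both $\zeta h-h$ and $(A_\mu-\mu(2j+d))(\zeta h)$ are $O(e^{-\mu\rho^2/9})$ in $L^2$. By the min-max principle, each eigenvalue of $A_\mu$ is at least the eigenvalue of $H_\mu$ with the same index. Up to level $k$, it exceeds it by $O(e^{-\mu\rho^2/9})$. So the ranks agree, and the rest of the spectrum of $A_\mu$ is at distance at least $\mu$ from $\mu(2k+d)$. Therefore $\|(\mathrm{Id}-\Pi_k)\PP_k\|=O(e^{-\mu\rho^2/9})$. For orthogonal projections of equal finite rank, this norm equals $\|\Pi_k-\PP_k\|$.
\end{proof}

\subsection{Comparison with the solution in the whole space}

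\begin{Lemma}\label{Lcomp}
Let $\mu\ge1$, let $u$ be a Dirichlet solution, and set $w(t):=e^{-tH_\mu}u_0$. For all $T>0$,
\begin{equation}\label{comp}
\sup_{t\le T}\|u(t)-w(t)\|^2+\mu\int_0^T\!\!\int_{\partial\Omega}|w|^2+\int_0^T\!\!\int_{\Omega^c}|w|^2\le\frac C\mu\,O_T(u)^2 .
\end{equation}
Moreover, there is $m>0$ such that
\begin{equation}\label{rough}
\|u(1/\mu)\|+\|w(1/\mu)\|\le e^{m\mu}O_{1/\mu}(u).
\end{equation}
The constants $C$ and $m$ depend only on $\Omega$.
\end{Lemma}

\begin{proof}
The difference $r=u-w$ vanishes at $t=0$ and solves $r_t+H_\mu r=(\partial_\nu u)\,\sigma|_{\partial\Omega}$ in $\R^d$. By \eqref{tr1},
$$\frac12\frac d{dt}\|r\|^2+Q(r)=\operatorname{Re}\int_{\partial\Omega}\partial_\nu u\;\bar r\le\frac12Q(r)+\frac C\mu\int_{\partial\Omega}|\partial_\nu u|^2 .$$
Hence $\sup\|r\|^2+\int_0^TQ(r)\le C\mu^{-1}O_T(u)^2$. Since $r=-w$ on $\Omega^c$ and on $\partial\Omega$, we obtain \eqref{comp} from \eqref{tr1} and from $|x|\ge\rho$ on $\Omega^c$.

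For \eqref{rough} we use the Appell transform. Define $V$ by
$$V\Big(\frac{e^{4\mu t}-1}{4\mu},\,e^{2\mu t}x\Big)=e^{-d\mu t}e^{-\mu|x|^2/2}w(t,x).$$
Then $V(s,X)$ is an $L^2$ solution of $V_s=\Delta V$ in $\R^d$. Choose $R$ with $\Omega\subset B(0,R)$. The heat equation is observable from the exterior of a ball \cite{EV,WWZZ}:
$$\|V(s_1)\|^2\le e^{C(1+1/s_1)}\int_0^{s_1}\!\!\int_{|X|>e^2R}|V|^2\qquad\text{for all }s_1>0 .$$
With $s_1=(e^4-1)/(4\mu)$, this gives
$$e^{-\mu R^2}\|w(1/\mu)\|^2_{L^2(\Omega)}\le e^{C\mu}\int_0^{1/\mu}\!\!\int_{|x|>R}|w|^2 .$$
The last integral, and the norms $\|w(1/\mu)\|_{L^2(\Omega^c)}$ and $\|r(1/\mu)\|$, are all bounded by \eqref{comp}. This proves \eqref{rough}.
\end{proof}

Suppose that $k_0T\ge m$ and $\mu\ge\max(1,2/T)$. Between the times $1/\mu$ and $T$, the levels $k>k_0$ decay at least by the factor $e^{-k_0\mu T}$. So \eqref{rough} gives
\begin{equation}\label{tail}
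\Big\|\sum_{k>k_0}\Pi_ku(T)\Big\|+\Big\|\sum_{k>k_0}\PP_kw(T)\Big\|\le O_T(u).
\end{equation}

\subsection{An extremal problem for polynomials}\hfill

The next lemma is the main step.

\begin{Lemma}\label{Lpoly}
Fix $T,\varepsilon>0$ and $k\ge0$. For $\mu$ large, all Dirichlet solutions satisfy
\begin{equation}\label{crude}
\|\PP_ku_0\|\le Ce^{\mu(\rho^2/2+\varepsilon)}O_T(u).
\end{equation}
If $(P_k)$ holds, they satisfy
\begin{equation}\label{sharp}
\|\PP_ku_0\|\le Cb_k\,O_T(u).
\end{equation}
\end{Lemma}

\begin{proof}
Write $\mathcal O=O_T(u)$, $w_j=\PP_ju_0$ and $z=e^{-2\mu t}$. Then
$$w(t,x)=z^{d/2}\sum_{j\ge0}w_j(x)z^j .$$

{\it Step 1: truncation.} By \eqref{rough}, $\|w_j\|\le e^{2j+d}e^{m\mu}\mathcal O$. Since $e^2<8$, Lemma \ref{LH} a) gives a constant $m'$ such that
$$\|w_j\|_\infty\le8^jM\quad\text{for all }j,\qquad M:=e^{m'\mu}\mathcal O .$$
Set $\delta=1/16$, $N=\lceil2(m'+1)\mu\rceil$ and $p_x(z)=\sum_{j\le N}w_j(x)z^j$. For $x\in\R^d$ and $0<z\le\delta$,
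\begin{equation}\label{trunc}
|z^{-d/2}w(t,x)-p_x(z)|\le2^{-N}M\le e^{-\mu}\mathcal O .
\end{equation}

{\it Step 2: an estimate for each $x$.} Let $S_x=\max_{[0,\delta]}|p_x|$ and $l=\delta/(8N^2)$. Markov's inequality gives $|p_x'|\le2N^2S_x/\delta$ on $[0,\delta]$. So $|p_x|\ge S_x/2$ on a subinterval of length $2l$, whose right half lies in $[l,\delta]$. Hence
$$\int_0^l|p_x|^2z^{d-1}dz\le l^dS_x^2\le4\int_l^\delta|p_x|^2z^{d-1}dz .$$
For $\mu$ large we have $l\ge e^{-2\mu T}$. Using \eqref{trunc} and $|dz|=2\mu z\,dt$, we deduce that
\begin{equation}\label{ray}
\mu^{-2d}S_x^2+\int_0^\delta|p_x|^2z^{d-1}dz\le C\mu\int_0^T|w(t,x)|^2dt+Ce^{-2\mu}\mathcal O^2 .
\end{equation}

{\it Step 3: proof of \eqref{crude}.} Applying Markov's inequality $k$ times gives $|w_k(x)|\le C\mu^{2k}S_x$. Choose a ball $D\subset\Omega^c$ on which $|x|^2<\rho^2+\varepsilon$. Integrating \eqref{ray} over $D$ and using \eqref{comp}, we get $\|w_k\|_{L^2(D)}\le C\mu^{2k+d}\mathcal O$. Now \eqref{crude} follows from \eqref{sphere}.

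{\it Step 4: proof of \eqref{sharp}.} By Lemma \ref{LH} a), the function $\theta\mapsto w_j(\rho\theta)$ on the unit sphere is a polynomial of degree at most $j$ with the parity of $j$. Multiplying its lower terms by powers of $|\theta|^2$, we see that it is the restriction of a homogeneous polynomial $P_j$ of degree $j$. Let $P=\sum_{j\le N}P_j$, so that $P(z\theta)=p_{\rho\theta}(z)$. We integrate \eqref{ray} over $E\subset\partial\Omega$ and use \eqref{comp}:
\begin{equation}\label{cone}
\int_{\Gamma\cap B(0,\delta)}|P|^2\le C\mu^{-1}\mathcal O^2 .
\end{equation}
Also $|P_j(X)|\le M(8|X|)^j$, so $|P(X)|\le2M(16|X|)^N$ for $|X|\ge\delta$. Set
$$\chi(X):=\prod_{i=1}^d\frac{\sin(32\sqrt d\,X_i)}{32\sqrt d\,X_i},\qquad G:=P\,\chi^{N+d}.$$
We have $|\chi(X)|\le\min(1,(32|X|)^{-1})$. Hence $|G(X)|\le2e^{-\mu}\mathcal O\,(32|X|)^{-d}$ for $|X|\ge\delta$. Together with \eqref{cone}, this shows that $G\in L^2(\R^d)$ and
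$$\int_\Gamma|G|^2\le C\mu^{-1}\mathcal O^2 .$$
The spectrum of $G$ lies in a ball $B(0,\Lambda\mu)$, with $\Lambda$ independent of $\mu$. We apply $(P_k)$ to $G(\cdot/(\Lambda\mu))\in PW$ and obtain
$$|G_j|_*\le C\mu^{j+\frac{d-1}2}\mathcal O,\qquad j\le k .$$
The Taylor term of degree $i$ of $\chi^{-N-d}$ is $O(\mu^i)$. Since $P=G\chi^{-N-d}$ near $0$,
$$\max_{|x|=\rho}|w_k|=|P_k|_*\le C\mu^{k+\frac{d-1}2}\mathcal O .$$
By \eqref{sphere}, this is \eqref{sharp}.
\end{proof}

\subsection{Proof of Proposition \ref{Pup}}\hfill

Fix $k_0\ge m/T$. By \eqref{comp} and \eqref{tail},
$$\|u(T)\|\le C\,O_T(u)+\sum_{j\le k_0}e^{-\mu(2j+d)T}\|\PP_ju_0\| .$$
Part a) follows from \eqref{crude}. For b), Lemma \ref{LPW} allows us to use \eqref{sharp} for $j=0$. For $j\ge1$ we use \eqref{crude} with $\varepsilon=T$.

For c), choose $\tau\in(0,T]$ with $(2k+d)\tau\le\rho^2/20$. By \eqref{cluster},
\begin{align*}
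\|\Pi_ku_0\|&\le2e^{\mu(2k+d)\tau}\|\Pi_ku(\tau)\|\\
&\le2\|\PP_ku_0\|+2e^{\mu\rho^2/20}\|u(\tau)-w(\tau)\|+2e^{-\mu\rho^2/20}\|u(\tau)\| .
\end{align*}
Each of the three terms is at most $Cb_kO_T(u)$, by \eqref{sharp}, by \eqref{comp}, and by part b) at time $\tau$, respectively. \qed

\section{Lower bounds: proof of Proposition \ref{Plow}}\label{S6}

\subsection{Explicit solutions in the whole space}\hfill

Let $F=\hat\varphi\in\mathcal S$. With $z=e^{-2\mu t}$ and $\gamma=2/(2-z^2)\in[1,2]$, set
\begin{align*}
v(z,x)&:=\gamma^{d/2}\int\exp\Big(\gamma\mu z^2\Big(\frac{|\xi|^2}4-\frac{|x|^2}2\Big)+i\gamma\mu z\,x\cdot\xi\Big)\varphi(\xi)\,d\xi,\\
w^F(t,x)&:=\mu^{\frac{d-1}2}z^{d/2}e^{\mu(\rho^2-|x|^2)/2}\,v(z,x).
\end{align*}
Let $\tau=(2-z^2)/(4\mu)$ and $X=zx$. Up to a factor independent of $(t,x)$, the integrand multiplied by $\gamma^{d/2}$ is the heat kernel
$$\tau^{-d/2}\exp\big(-(X-i\xi)\cdot(X-i\xi)/(4\tau)\big).$$
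Since $d\tau/dt=z^2$, it follows that $v_t=\Delta v-2\mu x\cdot\nabla v$. This is equivalent to $w^F_t+H_\mu w^F=0$. As $w^F$ is smooth in $t$ with values in the Schwartz space, $w^F(t)=e^{-tH_\mu}w^F(0)$.

\begin{Lemma}\label{Lv}
Write $z=s/\mu$.

a) As $\mu\to\infty$, $v(s/\mu,x)\to F(sx)$ locally uniformly in $(s,x)\in\mathbb C\times\R^d$.

b) There is $C_F$ such that $|v|+|\nabla_xv|\le C_F(1+s)^{-d}$ whenever $0\le s\le\mu$, $x\in\overline\Omega$ and $|x|\ge\rho/2$.
\end{Lemma}

\begin{proof}
Part a) holds because $\gamma\to1$ and $\mu z^2\to0$. In b), we have $|\xi|^2/4-|x|^2/2\le-\rho^2/10$ on the support of $\varphi$. So the real exponential in the integrand, and each of its derivatives in $(x,\xi)$, is bounded uniformly in the parameter $\gamma\mu z^2\ge0$. The phase $\gamma s\,x\cdot\xi$ has $\xi$-gradient of length at least $s\rho/2$. It remains to integrate by parts $d+1$ times in $\xi$.
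\end{proof}

\subsection{Correction at the boundary}\hfill

Let $\zeta\in C^\infty(\R;[0,1])$ vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$. For $x\in\Omega$ and $\mu$ large, set $\zeta_\mu(x)=\zeta(\mu\operatorname{dist}(x,\partial\Omega))$. We define
$$u^F(t):=e^{-tA_\mu}\big(\zeta_\mu w^F(0)\big).$$
Then $u^F=\zeta_\mu w^F+r$, where
$$r_t+A_\mu r=\Phi:=2\nabla\zeta_\mu\cdot\nabla w^F+(\Delta\zeta_\mu)w^F,\qquad r(0)=0 .$$
Since $\Phi$ is supported in $|x|\ge\rho/2$, we have $|\langle\Phi,r\rangle|\le C\mu^{-1}\|\Phi\|Q(r)^{1/2}$. Multiplying the equation by $\bar r$ and by $A_\mu\bar r$ gives
$$\int_0^\infty\big(\mu^2Q(r)+\|A_\mu r\|^2\big)dt\le C\int_0^\infty\|\Phi\|^2dt .$$
As $\partial_\nu u^F=\partial_\nu r$, inequality \eqref{tr2} yields $O_\infty(u^F)^2\le C\mu^{-1}\int_0^\infty\|\Phi\|^2dt$.

On the support of $\Phi$, write $x=x'-\frac l\mu\nu(x')$ with $x'\in\partial\Omega$ and $1\le l\le2$. There $e^{-\mu|x|^2}\le Ce^{-\mu|x'|^2}$, so
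$$|\Phi|^2\le C\mu^{d+3}z^de^{\mu(\rho^2-|x'|^2)}\big(|v|^2+\mu^{-2}|\nabla v|^2\big).$$
We use $z=s/\mu$, $|dt|=ds/(2\mu s)$ and $dx\le C\mu^{-1}dl\,d\sigma(x')$. The powers of $\mu$ cancel:
$$O_\infty(u^F)^2\le C\int_0^\mu\!\!\int_{\partial\Omega}\int_1^2e^{\mu(\rho^2-|x'|^2)}\big(|v|^2+\mu^{-2}|\nabla v|^2\big)s^{d-1}\,dl\,d\sigma\,ds,$$
with $C$ independent of $F$. The exponential factor is at most $1$ and tends to the indicator function of $E$. By Lemma \ref{Lv} and dominated convergence, the integral tends to
$$\int_0^\infty\!\!\int_E|F(sx')|^2s^{d-1}d\sigma\,ds=\rho^{-1}\int_\Gamma|F|^2 .$$
This proves the first inequality in \eqref{low}.

\subsection{The spectral components of $u^F$}\hfill

The function $\PP_kw^F(0)$ is the coefficient of $z^k$ in $z^{-d/2}w^F$. By Lemma \ref{Lv} a) and Cauchy's formula in $s$,
$$\big(\PP_kw^F(0)\big)(\rho\theta)=\mu^{k+\frac{d-1}2}\big(\rho^kF_k(\theta)+o(1)\big),$$
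uniformly for $|\theta|=1$. So \eqref{sphere} gives $b_k^{-1}\|\PP_kw^F(0)\|\ge c_k|F_k|_*-o(1)$.

At $t=0$ we have $z=1$ and $\gamma=2$, hence
$$|w^F(0,x)|\le C_F\,\mu^{\frac{d-1}2}\exp\Big(\mu\Big(\frac{\rho^2}2+\frac{\rho^2}{200}-\frac{3|x|^2}2\Big)\Big).$$
Since $u^F(0)=w^F(0)$ in $B(0,\rho/2)$, we get $\|u^F(0)-w^F(0)\|=o(b_k)$. By \eqref{cluster}, we also get $\|(\Pi_k-\PP_k)w^F(0)\|=o(b_k)$. This proves the second inequality in \eqref{low}. The error terms in this subsection are norms of expressions linear in $F$, which gives the stated uniformity. \qed

\section{The Grushin equation: proof of Theorems \ref{T1} and \ref{T2}}\label{S7}

\subsection{Proof of Theorem \ref{T1}}\hfill

We use Proposition \ref{Pdual} and the identity
$$b_0e^{-d\mu T}=\mu^{(d-2)/4}e^{d\mu(T_*-T)} .$$
If $T>T_*$, then $K_\mu(T)$ is bounded as $\mu\to\infty$, by Proposition \ref{Pup} a). By part b), the same is true if $T=T_*$, $d\le2$ and (G) holds.

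Conversely, \eqref{low} and \eqref{cluster} give, for every $F\in\mathcal S$,
\begin{equation}\label{nec}
\big(c|F(0)|-o(1)\big)\,\mu^{(d-2)/4}e^{d\mu(T_*-T)}\le K_\mu(T)\Big(C\int_\Gamma|F|^2+o(1)\Big)^{1/2}.
\end{equation}
\begin{itemize}
\item Let $T<T_*$, or let $T=T_*$ and $d\ge3$. Choosing $F(0)=1$, we get $K_\mu(T)\to\infty$.
\item Let $T=T_*$ and $d=2$. If $\sup_nK_{\mu_n}(T_*)<\infty$, then \eqref{nec} gives $|F(0)|^2\le C\int_\Gamma|F|^2$ on $\mathcal S$. By density and dilation, $(P_0)$ holds, and so does (G).
\item Let $T=T_*$ and $d=1$. If (G) fails, then $\Omega$ is not symmetric. This case is treated in Section \ref{Snonsym}. \qed
\end{itemize}

\subsection{Proof of Theorem \ref{T2}}\hfill

Set $a_k:=b_ke^{-\mu(2k+d)T}$. Then $a_k^2$ is the weight in \eqref{data}, and $a_k$ is bounded when $T_k<T$. Fix $k_0\ge m/T$ with $T_{k_0}<T$. By Proposition \ref{Pdual}, it suffices to show that, for $\mu$ large and all $g\in L^2(\Omega)$,
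\begin{equation}\label{equiv}
\mathcal C_\mu(T,g)+\|g\|\asymp\sum_{k\le k_0}a_k\|\Pi_kg\|+\|g\| .
\end{equation}
By \eqref{tail},
\begin{equation}\label{split}
\Big|\langle g,u(T)\rangle-\sum_{k\le k_0}\langle\Pi_kg,e^{-TA_\mu}\Pi_ku_0\rangle\Big|\le\|g\|\,O_T(u).
\end{equation}
The upper bound in \eqref{equiv} follows from this and Proposition \ref{Pup} c).

For the lower bound, note that finitely many moments of $\varphi$ can be prescribed freely. So there is a subspace $\mathcal F\subset\mathcal S$ on which $F\mapsto F_0+\dots+F_{k_0}$ is a bijection onto the polynomials of degree at most $k_0$. Fix a norm on $\mathcal F$ and consider
$$\mathcal L_\mu:\mathcal F\to\bigoplus_{k\le k_0}\operatorname{ran}\Pi_k,\qquad\mathcal L_\mu F:=\big(b_k^{-1}\Pi_ku^F(0)\big)_{k\le k_0}.$$
For $\mu$ large, Proposition \ref{Plow} gives $\|\mathcal L_\mu F\|\ge c\|F\|_{\mathcal F}$. Applied to a basis of $\mathcal F$, it also gives $O_T(u^F)\le C\|F\|_{\mathcal F}$. By Lemma \ref{LH}, the two spaces have the same dimension, so $\mathcal L_\mu$ is onto. Hence there is a Dirichlet solution with $O_T(u)\le C$ and
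$$\Pi_ku_0=b_k\,\frac{\Pi_kg}{\|\Pi_kg\|},\qquad k\le k_0,$$
where the quotient is read as $0$ if $\Pi_kg=0$. By \eqref{cluster}, the sum in \eqref{split} is then at least $\frac12\sum_{k\le k_0}a_k\|\Pi_kg\|$. This proves \eqref{equiv}. \qed

\section{One-dimensional problems: proof of Theorems \ref{T3} and \ref{T4}}\label{S8}

In this section, $\lambda_0<\lambda_1<\cdots$ are the Dirichlet eigenvalues of the operator under consideration, and $\phi_k$ are its real normalized eigenfunctions.

\subsection{Main tools}\hfill

We recall the classical formula of M\"untz (see \cite{Sch}):
\begin{equation}\label{muntz}
\min_{c_0=1}\Big\|\sum_{k=0}^Nc_ke^{-\lambda_kt}\Big\|_{L^2(0,\infty)}=\frac{\Theta_N}{\sqrt{2\lambda_0}},\qquad\Theta_N:=\prod_{k=1}^N\frac{\lambda_k-\lambda_0}{\lambda_k+\lambda_0}.
\end{equation}
The minimizer has the Laplace transform
\begin{equation}\label{lap}
(-1)^N\Theta_N\prod_{k=1}^N(s-\lambda_k)\Big/\prod_{k=0}^N(s+\lambda_k).
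\end{equation}

\begin{Lemma}\label{Lq}
Consider $A=-\partial_x^2+\mu^2q^2$ on $I$, and set $\kappa=q'(0)$. As $\mu\to\infty$,

a) $\lambda_0=\kappa\mu+O(1)$,

b) $|\phi_0'(L_+)|\le C\mu^{5/4}\exp\big(-\mu\int_0^{L_+}q\big)$,

c) $\lambda_k\le(1+o(1))\,\kappa\mu(2k+1)$, uniformly for $k\le\mu^{4/5}$.
\end{Lemma}

\begin{proof}
Let $\beta=(q'-\kappa)/(2q)\in C^1(\overline I)$ and $S(x)=\int_0^x(\mu q+\beta)$. Then
$$A=(-\partial_x+S')(\partial_x+S')+\kappa\mu+\beta'-\beta^2 .$$
This gives $\lambda_0\ge\kappa\mu-C$. Testing with $\zeta e^{-S}$, where $\zeta\in C_c^\infty(I)$ equals $1$ near $0$, gives $\lambda_0\le\kappa\mu+C$.

For b), fix $C_0$ such that $\mu^2q^2\ge\lambda_0$ for $x\ge x_\mu:=C_0/\sqrt\mu$. On $[x_\mu,L_+]$ we have $S'\ge c\sqrt\mu$, hence
$$(A-\lambda_0)\big((1+x)e^{-S}\big)=\big(2S'+O(1)\big)e^{-S}\ge0 .$$
Moreover $S(x_\mu)=O(1)$ and $\|\phi_0\|_\infty^2\le2\sqrt{\lambda_0}$. The maximum principle gives $|\phi_0|\le C\mu^{1/4}e^{-S}$ on $[x_\mu,L_+]$. Since $|\phi_0''|\le C\mu^2|\phi_0|$, Taylor's formula gives
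\begin{equation}\label{taylor}
|\phi_0'(L_+)|\le C\mu\max_{[L_+-1/\mu,\,L_+]}|\phi_0|,
\end{equation}
and b) follows.

For c), fix $\kappa'>\kappa$. Choose a smooth partition $\zeta^2+\zeta_1^2=1$ of $\R$, with $\zeta\in C_c^\infty(I)$, $\zeta=1$ near $0$, and $|q|\le\kappa'|x|$ on $\operatorname{supp}\zeta$. Let $h$ be a unit vector in the span of the first $k+1$ eigenfunctions of $-\partial_x^2+(\kappa'\mu x)^2$ on $\R$. The IMS localization formula gives $\langle A(\zeta h),\zeta h\rangle\le\kappa'\mu(2k+1)+C$. Also $\|\zeta_1h\|^2\le C\|xh\|^2\le C(k+1)/\mu=o(1)$. We conclude by the min-max principle, letting $\kappa'\to\kappa$.
\end{proof}

\begin{Lemma}\label{La}
Consider $-\partial_x^2+V$ on $(0,\ell)$, with $V=\mu^2(x-a)^2$, $\mu\ge1$ and $a\in\R$. Set $b=(\ell-a^+)^+$. Then $\lambda_k\ge\max\big(\mu(2k+1),\pi^2(k+1)^2/\ell^2\big)$, and
\begin{equation}\label{gapflux}
\lambda_{k+1}-\lambda_k\ge2\mu,\qquad|\phi_k'(\ell)|\ge(2\ell)^{-1/2}e^{-\mu b^2/2-2\ell\sqrt{\lambda_k}} .
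\end{equation}
\end{Lemma}

\begin{proof}
The first bound follows from the min-max principle. The function
$$\psi=e^{-\mu(x-a)^2/2}\big(e^{\mu(x-a)^2/2}\phi_{k+1}\big)'$$
is a nonzero solution of $-\psi''+V\psi=(\lambda_{k+1}-2\mu)\psi$. By Rolle's theorem it has at least $k+2$ zeros in $(0,\ell)$. Using as test functions its restrictions to the $k+1$ intervals between these zeros, we get $\lambda_k\le\lambda_{k+1}-2\mu$.

Now drop the index $k$ and let $\mathcal E=\phi'^2+(V+\lambda)\phi^2$. Since $\lambda\ge\mu$, we have $|V'|=2\mu\sqrt V\le\sqrt\lambda\,(V+\lambda)$. Hence
$$|\mathcal E'|=|4V\phi\phi'+V'\phi^2|\le(2\sqrt V+\sqrt\lambda)\,\mathcal E .$$
As $\int V\phi^2\le\lambda$, there is $x_0$ with $V(x_0)\le2\lambda$ and $\mathcal E(x_0)\ge\phi(x_0)^2\ge1/(2\ell)$. For $x\ge x_0$ we have $\sqrt{V(x)}\le\sqrt{2\lambda}+\mu(x-a^+)^+$. Gronwall's lemma gives
$$\phi'(\ell)^2=\mathcal E(\ell)\ge(2\ell)^{-1}e^{-\mu b^2-4\ell\sqrt\lambda}.\qedhere$$
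\end{proof}

\subsection{Proof of Theorem \ref{T3}}\label{SproofT3}\hfill

Let $T=\kappa^{-1}\int_0^{L_+}q$ and $N=\lfloor\mu^{4/5}\rfloor$. Let $(c_k)$ be the minimizer in \eqref{muntz}, and set
$$u(t,x)=\sum_{k=0}^Nc_ke^{-\lambda_kt}\,\frac{\phi_k(x)}{\phi_k'(L_+)} .$$
By Lemma \ref{Lq} a) and c),
$$\Theta_N\le\exp\Big(-2\sum_{k=1}^N\frac{\lambda_0}{\lambda_k}\Big)\le N^{-1+o(1)} .$$
Hence $\|u_x(\cdot,L_+)\|_{L^2(0,T)}\le\mu^{-13/10+o(1)}$. On the other hand, by Lemma \ref{Lq} a) and b),
$$\|u(T)\|\ge\frac{e^{-\lambda_0T}}{|\phi_0'(L_+)|}\ge c\mu^{-5/4}.$$
So the observability constant is at least $\mu^{1/20-o(1)}$, which tends to infinity. \qed

\subsection{Proof of Theorem \ref{T1}: nonsymmetric intervals}\label{Snonsym}\hfill

We may assume that $\Omega=(-L,\rho)$ with $L>\rho$. Take the solution $u$ of Section \ref{SproofT3}, with $q(x)=x$ and $L_+=\rho$. It suffices to show that $u_x(\cdot,-L)$ is exponentially small.

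For $k\le N$ we have $\lambda_k\le C\mu^{9/5}$. The $c_k$ are the residues of \eqref{lap}. So \eqref{gapflux}, after a translation, gives
$$|c_k|\le(\lambda_N/\mu)^N=e^{o(\mu)},\qquad|\phi_k'(\rho)|^{-1}\le e^{\mu\rho^2/2+o(\mu)} .$$
Fix a small $\varepsilon>0$. For $\mu$ large and $|x|\ge\varepsilon$, we have $\mu^2x^2\ge\lambda_k$ and
$$(-\partial_x^2+\mu^2x^2-\lambda_k)\,e^{-(1-\varepsilon)\mu x^2/2}\ge0 .$$
The maximum principle on $[-L,-\varepsilon]$ and the argument for \eqref{taylor} give
$$|\phi_k'(-L)|\le C\mu^2e^{-(1-\varepsilon)\mu(L^2-\varepsilon^2)/2}.$$
Choosing $\varepsilon$ with $(1-\varepsilon)(L^2-\varepsilon^2)>\rho^2$, we obtain $|u_x(t,-L)|\le e^{-c\mu}$ for all $t\ge0$. Thus $K_\mu(T_*)\to\infty$, and the proof of Theorem \ref{T1} is complete. \qed

\subsection{Proof of Theorem \ref{T4}}\hfill

Let $\ell=L_-+L_+$ and $T=\ell^2/2$. The modes with $n=0$ are solutions of the heat equation multiplied by $e^{-p^2t}$, so they are uniformly observable. After a translation, the other modes are those of Lemma \ref{La}, with $\mu=|n|$. By density, it suffices to prove that finite sums $u=\sum\alpha_ke^{-\lambda_kt}\phi_k$ satisfy
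\begin{equation}\label{goal}
\sum_k|\alpha_k|e^{-\lambda_kT}\le C\mathcal O,\qquad\mathcal O:=\|u_x(\cdot,\ell)\|_{L^2(0,T)},
\end{equation}
with $C$ independent of $\mu\ge1$ and $a\in\R$.

We use the following theorem of Fattorini and Russell \cite{FR}. Consider a family of sequences with $\lambda_0\ge1$ and $\lambda_{k+1}-\lambda_k\ge1$, for which $\sum1/\lambda_k$ converges uniformly. Then for all $T,\varepsilon>0$ there is $C$, the same for the whole family, such that finite sums satisfy
$$|c_j|\le Ce^{\varepsilon\lambda_j}\Big\|\sum_kc_ke^{-\lambda_kt}\Big\|_{L^2(0,T)} .$$
By Lemma \ref{La} it applies here, and gives
\begin{equation}\label{FRu}
|\alpha_k\phi_k'(\ell)|\le C_\varepsilon e^{\varepsilon\lambda_k}\mathcal O,\qquad\|u_x(\cdot,\ell)\|_{L^2(0,\infty)}\le C\mathcal O .
\end{equation}
The second bound follows from the first with $\varepsilon=T/2$.

The first Dirichlet eigenvalue of $-\partial_X^2+X^2$ on $(-16,\infty)$ is larger than $1$. Fix $\eta\in(0,1]$ such that it is at least $1+\eta$.

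{\it Step 1: the modes with $\lambda_k\ge(1+\eta)\mu$.} These include all $k\ge1$. For them, $\mu b^2/2\le\mu T\le\lambda_kT/(1+\eta)$. So \eqref{gapflux} and \eqref{FRu}, with $\varepsilon$ small, give $|\alpha_k|e^{-\lambda_kT}\le Ce^{-c\lambda_k}\mathcal O$. The sum of these terms is at most $C\mathcal O$.

{\it Step 2: the first mode, when $\lambda_0<(1+\eta)\mu$.} By scaling and the choice of $\eta$, we must have $a>16/\sqrt\mu$. Since $\lambda_0\ge\mu$ and $b^2\le\ell b=\ell^2-\ell\min(a,\ell)$,
$$\frac{\mu b^2}2-\lambda_0T\le-\min\Big(8\ell\sqrt\mu,\ \frac{\mu\ell^2}2\Big).$$
For $k\ge1$ we have $\lambda_0\le2\mu\le\frac23\lambda_k$. Hence, for every $N$,
$$\Theta_N^{-1}\le\prod_{k\ge1}\Big(1+\frac{12\mu}{\lambda_k}\Big)\le\prod_{k\ge1}\Big(1+\frac{12\mu\ell^2}{\pi^2k^2}\Big)\le e^{\ell\sqrt{12\mu}} .$$
By \eqref{muntz} and \eqref{FRu}, $|\alpha_0\phi_0'(\ell)|\le C\sqrt\mu\,e^{\ell\sqrt{12\mu}}\mathcal O$. Using \eqref{gapflux} and $\sqrt{12}+2\sqrt2<7$, we conclude that
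$$|\alpha_0|e^{-\lambda_0T}\le C\sqrt\mu\,\exp\Big(7\ell\sqrt\mu-\min\Big(8\ell\sqrt\mu,\frac{\mu\ell^2}2\Big)\Big)\mathcal O\le C\mathcal O .$$
This proves \eqref{goal}. \qed

\end{document}
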